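\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vm}{\vc{m}}
\newcommand{\vH}{\vc{H}}
\newcommand{\vHe}{\vH_\ep}
\newcommand{\vE}{\vc{E}}
\newcommand{\vB}{\vc{B}}
\newcommand{\vJ}{\vc{J}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vk}{\vc{k}}
\newcommand{\vj}{\vc{j}}
\newcommand{\vw}{\vc{w}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tr}{\tilde\vr}
\newcommand{\tu}{\tilde\vu}
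\newcommand{\tH}{\tilde{\sH}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Curl}{{\bf curl}_x}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\D}{\,{\rm d}}
\newcommand{\dx}{\D x}
\newcommand{\dt}{\D t}
\newcommand{\Oe}{\Omega_{\rm ext}}
\newcommand{\Oi}{\Omega_{\rm int}}
\newcommand{\mue}{\mu_{\rm ext}}
\newcommand{\ete}{\eta_{\rm ext}}
\newcommand{\tg}{{\rm tan}}

\begin{document}

\title{\bf On the boundary conditions for the compressible MHD system generated by singular walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a compressible, viscous, electrically conducting fluid in a Lipschitz container whose permeability and resistivity tend to arbitrary values in $[0,\infty]$. Four such limits were identified by B\v rezina and Feireisl. In the class of finite energy weak solutions we prove:
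\begin{enumerate}
\item A classification of the limits, where a wall that is both infinitely permeable and perfectly conducting is supposed to be stratified and strongly immobilized. The limits are exactly the transmission conditions and the impedance conditions $\vn\times\vE=\Psi(\partial_t)\vH_\tg$, with $\Psi$ a complete Bernstein function or $\Psi=\infty$. The Leontovich condition is the case $\Psi(s)=Z\sqrt s$.
\item Global existence for every boundary condition on this list.
\item Weak--strong uniqueness for every boundary condition on this list.
\end{enumerate}
\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:} 76W05 (primary); 35Q35, 35B25 (secondary)

\medbreak
\noindent{\bf Keywords:} compressible MHD system, penalization, impedance boundary condition, Krein string, weak--strong uniqueness

\tableofcontents
}

\section{Introduction}

In magnetohydrodynamics (MHD), the density $\vr$, the velocity $\vu$ and the magnetic field $\vH$ of a barotropic fluid evolve according to
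\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\mathbb S(\Grad\vu)-\beta\vu+\Curl\vH\times\mu\vH,\label{i2}\\
\partial_t(\mu\vH)+\Curl\vE&=0,\qquad \Div(\mu\vH)=0.\label{i3}
\end{align}
The electric field, the pressure and the viscous stress are
\[
\vE=\mu\vH\times\vu+\eta\,\Curl\vH,\quad p(\vr)=a\vr^\gamma,\quad
\mathbb S=\nu\Big(\Grad\vu+\Grad^t\vu-\frac2d\Div\vu\,\mathbb I\Big)+\lambda\,\Div\vu\,\mathbb I,
\]
with $d=2,3$, $a>0$, $\gamma>\frac d2$. The friction $\beta$, the viscosities $\nu,\lambda$, the permeability $\mu$ and the resistivity $\eta$ depend on $x$.

The wall of the container stops the fluid but not the field. A boundary condition for $\vH$ is therefore a model of the wall, and one would like to know which models come from actual materials. Ladyzhenskaya and Solonnikov \cite{LS} solved the incompressible problem with the field continued into the surrounding medium. B\v rezina and Feireisl \cite{BF} proposed to derive boundary conditions for the compressible system by letting the coefficients of that medium degenerate.

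We use their geometry. Let $\Td$ be the torus obtained from $[-L,L]^d$, and let $\Oi$, $\Omega$ be Lipschitz domains with $\Ov\Omega_{\rm int}\subset\Omega$, $\Ov\Omega\subset(-L,L)^d$. We write
\[
\Omega_F=\Omega\setminus\Ov\Omega_{\rm int},\qquad \Oe=\Td\setminus\Ov\Omega,\qquad \Omega_S=\Oi\cup\Oe,\qquad \Gamma=\partial\Omega .
\]
The fluid fills $\Omega_F$, and $\Omega_S$ is solid. The outer normal on $\Gamma$ is $\vn$, and $\vH_\tg=(\vn\times\vH)\times\vn$. Let $\mue,\ete\in[0,\infty]$ be the limits of the permeability and the resistivity in $\Oe$. The main theorem of \cite{BF} treats four scalings:
\begin{itemize}
\item $0<\mue<\infty$, $\ete=\infty$, the perfect electric isolator;
\item $\mue=\infty$, $0<\ete<\infty$, the perfect magnetic conductor (PMC), $\vH\times\vn=0$;
\item $\mue=\ete=0$, the perfect electric conductor (PEC), $\vE\times\vn=0$;
\item $\mue=0$, $\ete=\infty$, the isolator type conditions $\vH\cdot\vn=\Curl\vH\cdot\vn=0$ of Str\"ohmer \cite{St}.
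\end{itemize}
The subsequent papers of P\'u\v cek \cite{Pu} (random forcing) and of Bedrossian, Schang and Weber \cite{BSW} (an incompressible geodynamo) deal with fixed transmission problems.

The aim of this paper is to determine all the limits. The answer is as follows.
\begin{center}
\begin{tabular}{c|c|c}
 & $\ete=0$ & $0<\ete\le\infty$\\ \hline
$0\le\mue<\infty$ & PEC & transmission conditions\\ \hline
$\mue=\infty$ & impedance conditions \eqref{i4} & PMC
\end{tabular}
\end{center}
The main novelty is the \emph{critical} case $(\mue,\ete)=(\infty,0)$, in which the wall tries to be PEC and PMC at once. It keeps a finite amount of energy in a skin of vanishing thickness and later returns part of it to the fluid. The result is a condition with memory,
\begin{equation}\label{i4}
\vn\times\vE=\Psi(\partial_t)\vH_\tg\quad\mbox{on }(0,T)\times\Gamma .
\end{equation}
We show that the symbols $\Psi$ that occur are precisely the complete Bernstein functions and $\Psi=\infty$. Here are some of them.
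\begin{enumerate}
\item {\bf Perfect conductors.} $\Psi=0$ is PEC and $\Psi=\infty$ is PMC.
\item {\bf Leontovich condition.} $\Psi(s)=Z\sqrt s$ gives $\vn\times\vE=Z\partial_t^{1/2}\vH_\tg$, see \cite{Le}. It arises from a homogeneous wall, $Z^2$ being the limit of the product of permeability and resistivity.
\item {\bf Robin condition.} $\Psi=1/c$ describes a sheet of conductance $c$ on a perfect magnetic conductor. In unidirectional duct flow it has the form of Shercliff's thin wall condition \cite{Sh}.
\item {\bf Dynamic and fractional conditions.} $\Psi(s)=bs$ describes a permeable coating on a perfect electric conductor, and $\Psi(s)=s^\alpha$, $0<\alpha<1$, a graded wall.
\end{enumerate}
We also prove weak--strong uniqueness for all the limit problems. For the isolator type conditions this requires a more restrictive weak formulation than that of \cite{BF}, where the principle fails in a solid torus (Remark \ref{Rtorus}).

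Individual impedance conditions have been justified for linear problems. For time harmonic fields we refer to Haddar, Joly and Nguyen \cite{HJN}, P\'eron \cite{Pe}, and Schmidt and Chernov \cite{SC}. Their use in the time domain is discussed by Nick, Kov\'acs and Lubich \cite{NKL}, and scalar analogues appear in \cite{BCF,Ge}. The link between one--dimensional media and complete Bernstein functions is Krein's theory of strings. We take the change of variable behind it, and the idea of replacing a nonlocal operator by an extension problem, from Kwa\'snicki and Mucha \cite{KM}. Convergence of strings in terms of their mass goes back to Kasahara \cite{Ka}. Our compactness argument in the skin is a variant of the two--scale method of Nguetseng \cite{Ng} and Allaire \cite{Al}. We know of no earlier derivation of a condition \eqref{i4} with memory for a nonlinear MHD system, and of no classification of this kind.

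Two limitations should be stated. The critical case needs the additional hypothesis (H3) below, which we do not claim to be optimal. Moreover, as in \cite{BF}, the limits satisfy the energy inequality in the integrated form only.

Section \ref{P} describes the problem on the torus. The scaling is fixed in Section \ref{Z}, where we also pass to the limit in the fluid equations. The limit problems and the main results are formulated in Section \ref{M}. The classification is proved in Section \ref{A}, and the remaining results in Section \ref{B}.

\section{Problem on the torus}\label{P}

All coefficients are bounded and measurable, $\beta,\lambda\ge0$, and $\nu,\mu,\eta$ have positive lower bounds. If $d=2$, planar fields are regarded as fields in $R^3$ independent of $x_3$, so that $\Curl\vH$ and $\vE$ point along the third axis. We write $H({\rm curl};Q)$ for the space of fields $\vc h\in L^2(Q)$ with $\Curl\vc h\in L^2(Q)$. On $\Omega$, the tangential trace is defined by
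\[
\langle\vn\times\vc h,\vw\rangle=\int_\Omega\big(\Curl\vc h\cdot\vw-\vc h\cdot\Curl\vw\big)\dx,\qquad \vw\in C^\infty(\Td;R^3),
\]
and $H_0({\rm curl};\Omega)$ is its kernel. The mechanical energy is the convex l.s.c.\ function determined by
\[
e(\vr,\vm)=\frac{|\vm|^2}{2\vr}+P(\vr)\ \mbox{ for }\vr>0,\qquad P(\vr)=\frac a{\gamma-1}\vr^\gamma .
\]

\subsection{Weak formulation and energy inequality}

\begin{Definition}[\bf Primitive system]\label{DP}
A \emph{finite energy weak solution} of \eqref{i1}--\eqref{i3} with data $(\vr_0,\vm_0,\vH_0)$ consists of
\[
0\le\vr\in C_{\rm weak}([0,T];L^\gamma(\Td)),\quad \vu\in L^2(0,T;W^{1,2}(\Td)),\quad \vH\in L^2(0,T;H({\rm curl};\Td))
\]
with the properties below. The test functions belong to $C^1_c([0,T)\times\Td)$.
\begin{itemize}
\item {\bf Equation of continuity.} For $b(\vr)=\vr$, and for all $b\in C^1[0,\infty)$ with $b'$ compactly supported,
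\begin{equation}\label{P1}
\int_0^T\!\!\int_{\Td}\Big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi\Big]\dx\dt=-\int_{\Td}b(\vr_0)\varphi(0)\dx .
\end{equation}
\item {\bf Momentum equation.}
\begin{multline}\label{P2}
\int_0^T\!\!\int_{\Td}\Big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p(\vr)\mathbb I-\mathbb S):\Grad\bfphi+(\Curl\vH\times\mu\vH-\beta\vu)\cdot\bfphi\Big]\dx\dt\\
=-\int_{\Td}\vm_0\cdot\bfphi(0)\dx .
\end{multline}
\item {\bf Induction equation.} $\Div(\mu\vH)=0$, and
\begin{equation}\label{P3}
\int_0^T\!\!\int_{\Td}\Big[-\mu\vH\cdot\partial_t\bfphi+\vE\cdot\Curl\bfphi\Big]\dx\dt=\int_{\Td}\mu\vH_0\cdot\bfphi(0)\dx .
\end{equation}
\item {\bf Energy inequality.} For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{P4}
\int_{\Td}\Big[e(\vr,\vr\vu)+\frac\mu2|\vH|^2\Big](\tau)\dx+\int_0^\tau\!\!\int_{\Td}\Big[\mathbb S:\Grad\vu+\beta|\vu|^2+\eta|\Curl\vH|^2\Big]\dx\dt\\
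\le\int_{\Td}\Big[e(\vr_0,\vm_0)+\frac\mu2|\vH_0|^2\Big]\dx .
\end{multline}
\end{itemize}
\end{Definition}

\begin{Remark}
In \cite{BF} the magnetic force is written by means of Maxwell's tensor. We shall test \eqref{P2} only where $\mu$ is constant, and there
$\Curl\vH\times\mu\vH=\Div\big[\mu(\vH\otimes\vH-\frac12|\vH|^2\mathbb I)\big]$. Our results therefore apply to either form.
\end{Remark}

\subsection{Existence}\label{Pex}

Suppose that the coefficients are smooth, and that the data have finite energy and positive mass and satisfy $\Div(\mu\vH_0)=0$. Then finite energy weak solutions exist for every $T$. They are furnished by the construction of Ducomet and Feireisl \cite{DF}, see \cite[Section 2.3]{BF}. We quote this fact, and use it only for the last assertion of Theorem \ref{T2} and in Remark \ref{Rtorus}.

\section{Scaling of the transport coefficients}\label{Z}

The parameter $\ep\to0$ runs through a sequence, and subsequences are not relabeled. Let $\zeta$ be the signed distance to $\Gamma$, negative in $\Omega$. Given $0\le\delta_\ep\to0$, we split the torus into the bulk and the wall,
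\[
\Omega_\ep=\{\zeta<-\delta_\ep\},\qquad \Sigma_\ep=\Td\setminus\Omega_\ep .
\]
The constants $\nu_0,\nu_F,\mu_F,\eta_F,\mu_{\rm int},\eta_{\rm int}>0$ and $\lambda_F\ge0$ are fixed.
\begin{itemize}
\item[(H1)] $\inf_{\Omega_S}\beta_\ep\to\infty$ and $\nu_\ep\ge\nu_0$. On each compact subset of $\Omega_F$ we have $(\beta_\ep,\nu_\ep,\lambda_\ep,\mu_\ep,\eta_\ep)=(0,\nu_F,\lambda_F,\mu_F,\eta_F)$ for small $\ep$.
\item[(H2)] In $\Omega_\ep$, the values of $\mu_\ep,\eta_\ep$ stay in a fixed compact subset of $(0,\infty)$, and in $\Oi$ they equal $\mu_{\rm int},\eta_{\rm int}$. In $\Oe$ they equal positive constants $\mue^\ep,\ete^\ep$. In the layer $\Sigma_\ep\cap\Omega$ each of them lies between its fluid value and its exterior value.
\end{itemize}
After passing to a subsequence we may suppose
\[
\mue^\ep\to\mue\in[0,\infty],\qquad \ete^\ep\to\ete\in[0,\infty].
\]
From now on $\mu,\eta$ denote the piecewise constant limits of $\mu_\ep,\eta_\ep$. The next hypothesis is imposed \emph{only in the critical case} $(\mue,\ete)=(\infty,0)$.
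\begin{itemize}
\item[(H3)] There are measurable profiles $\mu_F\le\bar\mu_\ep\le\mue^\ep$ and $\ete^\ep\le\bar\eta_\ep\le\eta_F$ on $[-\delta_\ep,\infty)$, equal to $\mue^\ep$ and $\ete^\ep$ on $(0,\infty)$, such that
\[
\frac{\mu_\ep}{\bar\mu_\ep(\zeta)}\to1,\qquad \frac{\eta_\ep}{\bar\eta_\ep(\zeta)}\to1,\qquad \frac{\mu_\ep}{\eta_\ep^2\beta_\ep}\to0\qquad\mbox{uniformly in }\Sigma_\ep .
\]
\end{itemize}
Thus the wall is stratified, and the friction keeps it from convecting the field. The shape of the profiles is arbitrary. Finally we specify the data.
\begin{itemize}
\item[(H4)] $\vr_{0,\ep}=\vr_0\in L^\gamma(\Td)$, $\vm_{0,\ep}=\vm_0$ in $\Omega_F$, $e(\vr_0,\vm_0)\in L^1(\Omega_F)$, and $\int_{\Omega_S}|\vm_{0,\ep}|^2/\vr_0\dx\to0$. Moreover $\Div(\mu_\ep\vH_{0,\ep})=0$ and $\sqrt{\mu_\ep}\,\vH_{0,\ep}\to\sqrt\mu\,\vH_0$ in $L^2(\Td)$. If $\mue\in\{0,\infty\}$, this limit is required to vanish in $\Oe$, and $\vH_0$ is defined in $\Omega$ only.
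\end{itemize}

\subsection{The string of a critical wall}

A \emph{string} is a non--decreasing right--continuous function $M:[0,\infty)\to[0,\infty]$. Its length is $\ell=\sup\{r:M(r)<\infty\}$, with $\sup\emptyset=0$. The measure ${\rm d}M$ on $[0,\ell)$ assigns the mass $M(r)$ to $[0,r]$. We call $M$ \emph{proper} unless $M\equiv0$ or $M\equiv\infty$.

In the critical case we measure depth in the wall by the accumulated conductance, and define $R_\ep$ and $M_\ep$ by
\begin{equation}\label{Z1}
R_\ep(z)=\int_{-\delta_\ep}^z\frac{{\rm d}z'}{\bar\eta_\ep(z')},\qquad M_\ep(R_\ep(z))=\int_{-\delta_\ep}^z\bar\mu_\ep(z')\D z',\qquad z\ge-\delta_\ep .
\end{equation}
By Helly's theorem there are a subsequence and a string $M$ such that
\begin{equation}\label{Z2}
M_\ep(r)\to M(r)\ \mbox{ in }[0,\infty]\ \mbox{ at each continuity point }r>0\mbox{ of }M .
\end{equation}
In particular, $\int\theta\D M_\ep\to\int\theta\D M$ for $\theta\in C_c[0,\ell)$, and $M_\ep(r)\to\infty$ for $r>\ell$.

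\subsection{Singular limit in the fluid equations}

Let $(\vre,\vue,\vHe)$ be finite energy weak solutions for the above coefficients and data. By \eqref{P4} and (H4),
\begin{equation}\label{Z3}
\operatorname*{ess\,sup}_{(0,T)}\int_{\Td}\big[\vre|\vue|^2+\vre^\gamma+\mu_\ep|\vHe|^2\big]\dx+\int_0^T\!\!\int_{\Td}\big[|\Grad\vue|^2+\beta_\ep|\vue|^2+\eta_\ep|\Curl\vHe|^2\big]\dx\dt\le c .
\end{equation}
Here we used $\int_{\Td}\mathbb S:\Grad\vu\dx\ge\nu_0\int_{\Td}|\Grad\vu|^2\dx$, which follows by integration by parts. Consequently $\vue$ is bounded in $L^2(0,T;W^{1,2}(\Td))$ and tends to zero in $L^2((0,T)\times\Omega_S)$.

The next result is \cite[Proposition 3.1]{BF} without penalization of the viscosities, at the price of weak convergence of the density in the solid. Friction alone is also used in \cite{Pu}, with vacuum in the solid.

\begin{Proposition}\label{PZ}
Assume (H1), (H2), (H4). Along a subsequence,
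\begin{equation}\label{Z4}
\begin{aligned}
\vre&\to\vr&&\mbox{in }C_{\rm weak}([0,T];L^\gamma(\Td))\mbox{ and in }L^1((0,T)\times\Omega_F),\\
\vue&\to\vu&&\mbox{weakly in }L^2(0,T;W^{1,2}(\Td)),\\
1_{\Omega_\ep}\vHe&\to\vH&&\mbox{weakly-(*) in }L^\infty(0,T;L^2(\Omega)),\\
1_{\Omega_\ep}\Curl\vHe&\to\Curl\vH&&\mbox{weakly in }L^2((0,T)\times\Omega),\\
1_{\Omega_\ep}\mu_\ep\vHe\times\vue&\to\mu\vH\times\vu&&\mbox{weakly in }L^2(0,T;L^{3/2}(\Omega)).
\end{aligned}
\end{equation}
We have $\vr=\vr_0$ and $\vu=0$ in $\Omega_S$, and $\Div(\mu\vH)=0$ in $\Omega$. With $\Td$ replaced by $\Omega_F$ and with the fluid values of the coefficients, \eqref{P1} holds for $\varphi\in C^1_c([0,T)\times\Ov\Omega_F)$, and \eqref{P2} holds for $\bfphi\in C^1_c([0,T)\times\Omega_F)$.
\end{Proposition}

\begin{proof}
{\bf 1. Equation of continuity.} The weak limits of $\vre$, $\vue$, $\vHe$ and $\Curl\vHe$ exist by \eqref{Z3} and \eqref{P1}. Since $L^\gamma$ is compactly embedded in $W^{-1,2}$, we have $\vre\vue\to\vr\vu$ weakly. So \eqref{P1} holds in the limit for $b(\vr)=\vr$. As $\vu=0$ in $\Omega_S$, we get $\vu\in L^2(0,T;W_0^{1,2}(\Omega_F))$ and $\vr=\vr_0$ in $\Omega_S$, and the integrals over $\Omega_S$ cancel.

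{\bf 2. Magnetic field.} Let $Q$ be a ball with $\Ov Q\subset\Omega_F$. Near $\Ov Q$ we have $\Div\vHe=0$ for small $\ep$, so $\vHe$ is bounded in $L^2(0,T;W^{1,2}(Q))$. By \eqref{P3}, $\partial_t\vHe$ is bounded in $L^2(0,T;W^{-1,3/2}(Q))$. The Aubin--Lions lemma and interpolation give $\vHe\to\vH$ in $L^q((0,T)\times Q)$ for $q<\frac{10}3$. Hence Maxwell's tensor converges strongly in $L^q((0,T)\times Q)$ for $q<\frac53$. The last sequence in \eqref{Z4} is bounded. Its limit is now identified in $\Omega_F$, and it is zero in $\Oi$ because $\vue\to0$ there.

{\bf 3. Interior compactness.} Locally in $\Omega_F$ we deal with the barotropic Navier--Stokes system with constant viscosities, driven by the divergence of a strongly convergent tensor. Let bars denote weak limits. Let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$, and $T_1(z)=2$ for $z\ge3$. We use three standard local facts, see \cite[Chapters 5, 6]{Fe}, \cite{FNP} and \cite[Section 3.1.2]{BF}.
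\begin{itemize}
\item[(i)] $\vre$ is bounded in $L^{\gamma+\alpha}_{\rm loc}((0,T)\times\Omega_F)$ for some $\alpha>0$, and the limit momentum equation holds with $\Ov{p(\vr)}$ in place of $p(\vr)$.
\item[(ii)] With $\sigma=\lambda_F+2(1-\frac1d)\nu_F$,
\[
0\le\Ov{p(\vr)T_k(\vr)}-\Ov{p(\vr)}\;\Ov{T_k(\vr)}=\sigma\Big(\Ov{T_k(\vr)\Div\vu}-\Ov{T_k(\vr)}\,\Div\vu\Big).
\]
\item[(iii)] For compact $K\subset(0,T)\times\Omega_F$, (ii) implies $\limsup_{\ep\to0}\|T_k(\vre)-T_k(\vr)\|_{L^{\gamma+1}(K)}\le c$, where $c$ depends only on the bound for $\Div\vue$ in $L^2$. This estimate implies that $(\vr,\vu)$ is a renormalized solution in the interior.
\end{itemize}
Since $T_k$ is bounded, the estimate in (iii) extends to $(0,T)\times\Omega_F$.

{\bf 4. Strong convergence of the densities.} Set
\begin{equation}\label{Z5}
\chi_h=\min\big\{1,\big(h^{-1}{\rm dist}(x,\partial\Omega_F)-1\big)_+\big\}\quad\mbox{in }\Omega_F .
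\end{equation}
Hardy's inequality gives $\vu\cdot\Grad\chi_h\to0$ in $L^2((0,T)\times\Omega_F)$ as $h\to0$. Therefore an equation $\partial_tb+\Div(b\vu)=f$, valid in the interior with $b$ bounded and $f$ integrable, admits test functions that do not vanish on $\partial\Omega_F$.

Let $L_k(z)=z\int_1^zT_k(s)s^{-2}\D s$. This function is convex, differs from a linear function by a bounded one, and satisfies $zL_k'-L_k=T_k$. It is admissible in \eqref{P1} after the usual regularization at $z=0$. We integrate over $\Omega_F$ the equations for $\Ov{L_k(\vr)}$ and for $L_k(\vr)$. In the latter we use $\liminf_{t\to0}\int L_k(\vr(t))\dx\ge\int L_k(\vr_0)\dx$. Together with (ii) this gives, for a.a.\ $\tau$,
\[
\int_{\Omega_F}\big[\Ov{L_k(\vr)}-L_k(\vr)\big](\tau)\dx\le\int_0^\tau\!\!\int_{\Omega_F}\big(T_k(\vr)-\Ov{T_k(\vr)}\big)\Div\vu\dx\dt .
\]
As $k\to\infty$, the difference $T_k(\vr)-\Ov{T_k(\vr)}$ tends to zero in $L^1$ and is bounded in $L^{\gamma+1}$, so it tends to zero in $L^2$. Thus $\Ov{\vr\log\vr}=\vr\log\vr$, and $\vre\to\vr$ in $L^1((0,T)\times\Omega_F)$. This identifies the pressure and all the terms in \eqref{P1}, first in the interior and then, by \eqref{Z5}, up to the boundary.
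\end{proof}

\section{Main results}\label{M}

\subsection{Weak form of the limit induction equation}

Each limit problem is described by a Hilbert space $V$ of magnetic states and by two non--negative symmetric forms, the energy $\fm$ and the dissipation $\fa$. We call this structure a \emph{wall}. A state $\sH\in V$ contains a field $\vH$ in $\Omega$, and a test state $\Phi\in V$ contains a field $\bfphi$.

\subsubsection{Transmission walls}

For $(\mue,\ete)\in[0,\infty)\times(0,\infty]$ we take
\begin{gather*}
V=\big\{\vH\in H({\rm curl};\Td):\ \Curl\vH=0\mbox{ in }\Oe\mbox{ if }\ete=\infty\big\},\\
\fm(\sH,\Phi)=\int_{\Td}\mu\vH\cdot\bfphi\dx,\qquad \fa(\sH,\Phi)=\int_{\Td}\eta\,\Curl\vH\cdot\Curl\bfphi\dx,
\end{gather*}
where $\infty\cdot0=0$. The perfect electric isolator and the isolator type conditions belong to this family. If $\mue=0$, only the curl of the exterior field matters.

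\subsubsection{Perfect conductors}

To the string $M\equiv0$ (PEC) we assign $V=H({\rm curl};\Omega)$, and to $M\equiv\infty$ (PMC) the space $V=H_0({\rm curl};\Omega)$. In both cases $\fm$ and $\fa$ are the above integrals taken over $\Omega$.

\subsubsection{Proper strings}

Let $M$ be proper and let $Y$ be a Hilbert space. We denote by $\fS(Y)$ the space of locally absolutely continuous $k:[0,\ell)\to Y$ such that
\[
\|k\|_\fS^2=\int_0^\ell|k'|^2\D r+\int_{[0,\ell)}|k|^2\D M<\infty,\qquad k(\ell-)=0\ \mbox{ if }\ell<\infty .
\]
Since ${\rm d}M\ne0$ or $\ell<\infty$, this is a Hilbert space on which $k\mapsto k(0)$ is continuous. With $L^2_\tg(\Gamma)$ the space of square integrable tangential fields, we set
\[
V=\big\{\sH=(\vH,\vk)\in H({\rm curl};\Omega)\times\fS(L^2_\tg(\Gamma)):\ \vn\times\vH=\vn\times\vk(0)\big\}.
\]
For $\Phi=(\bfphi,\vc g)$ we define
\begin{align*}
\fm(\sH,\Phi)&=\int_\Omega\mu\vH\cdot\bfphi\dx+\int_\Gamma\int_{[0,\ell)}\vk\cdot\vc g\D M\D S,\\
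\fa(\sH,\Phi)&=\int_\Omega\eta\,\Curl\vH\cdot\Curl\bfphi\dx+\int_\Gamma\int_0^\ell\partial_r\vk\cdot\partial_r\vc g\D r\D S .
\end{align*}
The component $\vk$ is the profile of the field in the skin. The \emph{impedance} of the string is
\begin{equation}\label{M1}
\Psi(s)=\min\Big\{\int_0^\ell|\theta'|^2\D r+s\int_{[0,\ell)}\theta^2\D M:\ \theta\in\fS(R),\ \theta(0)=1\Big\},\qquad s>0 .
\end{equation}
Krein's theorem (see \cite[Theorem 3.1 and Appendix A]{KM}) states that $M\mapsto\Psi$ is a bijection of the proper strings onto the non--zero complete Bernstein functions. These are the functions
\begin{equation}\label{M2}
\Psi(s)=s\Big(b+\int_0^\infty e^{-st}\kappa(t)\dt\Big),
\end{equation}
where $b\ge0$ and $\kappa$ is completely monotone and integrable near $0$.

\subsubsection{Weak solutions}

The test space $W$ consists of all $\Phi\in V$ with $\Curl\bfphi\in L^3$, and its norm is $\|\Phi\|_V+\|\Curl\bfphi\|_{L^3}$. For a proper string we take instead the closure, in this norm, of the states with $\bfphi\in C^\infty(\Ov\Omega)$. By cut--off and mollification, this closure contains every state with $\Curl\bfphi\in L^3$ and $\bfphi$ of class $W^{1,3}$ near $\Gamma$. Let $X$ be the weighted $L^2$ space with scalar product $\fm$. The initial state $\sH_0\in X$ is $\vH_0$, or $(\vH_0,0)$ for a proper string.

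\begin{Definition}[\bf Limit problem]\label{DM}
A \emph{finite energy weak solution} for a given wall is a triple
\[
0\le\vr\in C_{\rm weak}([0,T];L^\gamma(\Omega_F)),\quad \vu\in L^2(0,T;W^{1,2}_0(\Omega_F)),\quad \sH\in L^2(0,T;V)
\]
with the following properties.
\begin{itemize}
\item {\bf Fluid equations.} They hold in $\Omega_F$ as stated in Proposition \ref{PZ}.
\item {\bf Induction equation.} $\Div(\mu\vH)=0$ in $\Omega$, and for all $\Phi\in C^1_c([0,T);W)$,
\begin{equation}\label{M3}
\int_0^T\Big[-\fm(\sH,\partial_t\Phi)+\fa(\sH,\Phi)+\int_{\Omega_F}(\mu_F\vH\times\vu)\cdot\Curl\bfphi\dx\Big]\dt=\fm(\sH_0,\Phi(0)).
\end{equation}
\item {\bf Energy inequality.} For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{M4}
\Big[\int_{\Omega_F}e(\vr,\vr\vu)\dx+\frac12\fm(\sH,\sH)\Big](\tau)+\int_0^\tau\Big[\int_{\Omega_F}\mathbb S:\Grad\vu\dx+\fa(\sH,\sH)\Big]\dt\\
\le\int_{\Omega_F}e(\vr_0,\vm_0)\dx+\frac12\fm(\sH_0,\sH_0).
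\end{multline}
\end{itemize}
\end{Definition}

The profile $\vk$ can be eliminated, and what remains is the time integrated weak form of \eqref{i4}.

\begin{Proposition}\label{PM}
Let $M$ be a proper string with impedance \eqref{M2}. Each finite energy weak solution has $\vH_\tg\in L^2((0,T)\times\Gamma)$. For every $\bfphi\in C^\infty(\Ov\Omega)$ and a.a.\ $\tau$ it satisfies
\begin{multline}\label{M5}
\int_\Omega\mu\big(\vH(\tau)-\vH_0\big)\cdot\bfphi\dx+\int_0^\tau\!\!\int_\Omega\vE\cdot\Curl\bfphi\dx\dt\\
+\int_\Gamma\Big(b\,\vH_\tg(\tau)+\int_0^\tau\kappa(\tau-t)\vH_\tg(t)\dt\Big)\cdot\bfphi\D S=0 .
\end{multline}
\end{Proposition}

\subsection{Singular limits, existence and weak--strong uniqueness}

\begin{Theorem}[\bf Classification of the singular limits]\label{T1}
Let $d=2,3$, $\gamma>\frac d2$, and let $\Omega$, $\Oi$ be Lipschitz. Assume (H1), (H2), (H4), and in the critical case also (H3). Let $(\vre,\vue,\vHe)$ be finite energy weak solutions of the primitive system. Then \eqref{Z4} holds along a subsequence, and the limit is a finite energy weak solution in the sense of Definition \ref{DM} for the following wall.
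\begin{itemize}
\item {\bf Transmission conditions.} If $\mue<\infty$ and $\ete>0$, it is the transmission wall $(\mue,\ete)$, and $\Div(\mu\vH)=0$ in $\Td$.
\item {\bf Perfect electric conductor.} If $\mue<\infty$ and $\ete=0$, it is PEC.
\item {\bf Perfect magnetic conductor.} If $\mue=\infty$ and $\ete>0$, it is PMC.
\item {\bf Impedance conditions.} If $\mue=\infty$ and $\ete=0$, it is the wall of the string $M$ defined by \eqref{Z2}.
\end{itemize}
\end{Theorem}

For a homogeneous critical wall, $\delta_\ep=0$, we have $M_\ep(r)=\mue^\ep\ete^\ep r$. Let $Z=\lim(\mue^\ep\ete^\ep)^{1/2}$. The limit is PEC if $Z=0$ and PMC if $Z=\infty$. Otherwise $M(r)=Z^2r$, $\Psi(s)=Z\sqrt s$, and \eqref{M5} holds with $b=0$, $\kappa(t)=Z/\sqrt{\pi t}$. The massless string of length $c$ gives $\Psi=1/c$, the string $M\equiv b$ gives $\Psi(s)=bs$, and $M(r)=r^{(1-\alpha)/\alpha}$ gives a multiple of $s^\alpha$.

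\begin{Remark}
The four limits of \cite[Theorem 4.1]{BF} belong to the first three cases. Gradient test functions show that $\mu\vH\cdot\vn=\mu\vH_0\cdot\vn$ for PEC, and (H4) makes this quantity vanish if $\mue=0$. If the viscosities are penalized, the densities converge strongly in the solid too, by \cite[(3.7)]{BF}. In two places our hypotheses are more specific than those written in \cite{BF}. In each transition layer we compare the coefficients with the two \emph{adjacent} materials, which excludes a singular coating of $\Oi$. Also, (H4) excludes initial energy concentrated in the layer.
\end{Remark}

\begin{Theorem}[\bf Every wall occurs]\label{T2}
Fix any transmission wall or any string. Let $(\vr_0,\vm_0)$ have finite energy and positive mass in $\Omega_F$. Let $\vB_0\in L^2(\Td)$ be solenoidal, with $\vB_0=0$ in $\Oe$ if $\mue=0$, and put $\vH_0=\vB_0/\mu$. Then there are smooth coefficients and data that satisfy the hypotheses of Theorem \ref{T1} and lead to this wall and to these initial values. In particular, the limit problem has a finite energy weak solution for every $T>0$.
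\end{Theorem}

We call a weak solution $(\tr,\tu,\tH)$ \emph{strong} if
\[
\tr,\tu\in C^1([0,T]\times\Ov\Omega_F),\quad \tr>0,\quad \tH\in L^2(0,T;W)\cap W^{1,2}(0,T;X),\quad \tH(0)=\sH_0,
\]
and if, for a.a.\ $t$,
\begin{equation}\label{M6}
\fm(\partial_t\tH,\Phi)+\fa(\tH,\Phi)+\int_{\Omega_F}(\mu_F\tilde\vH\times\tu)\cdot\Curl\bfphi\dx=0\quad\mbox{for all }\Phi\in V .
\end{equation}

\begin{Theorem}[\bf Weak--strong uniqueness]\label{T3}
Fix any wall, and suppose that a strong solution exists on $[0,T]$. Then each finite energy weak solution with the same data satisfies $\vr=\tr$, $\vu=\tu$ and $\fm(\sH-\tH,\sH-\tH)=\fa(\sH-\tH,\sH-\tH)=0$ a.e. In particular, if the scaling converges to this wall, then \eqref{Z4} holds for the whole sequence.
\end{Theorem}

\begin{Remark}\label{Rtorus}
In \cite[Section 4.1.4]{BF} the isolator type problem consists of $\vH\cdot\vn=\Curl\vH\cdot\vn=0$ and the induction equation for test functions compactly supported in $\Omega$. Our formulation for $(\mue,\ete)=(0,\infty)$ implies this one, but not conversely. Let $\Omega\subset R^3$ be a solid torus of revolution about the third axis, let $\mu_{\rm int}=\mu_F$, and take
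\[
\vr_0=1,\qquad \vm_0=0,\qquad \vH_0=\frac{(-x_2,x_1,0)}{x_1^2+x_2^2}.
\]
The triple $(1,0,\vH_0)$ is a smooth stationary solution in the sense of \cite{BF}. However, $\vH_0$ has no extension in $V$. Such an extension would be curl free in $(-L,L)^3$, hence a gradient there, whereas $\vH_0$ has circulation $2\pi$. So Theorem \ref{T2}, with $\vB_0=1_\Omega\mu_F\vH_0$, yields a second solution with the same data. The stationary one is not a singular limit.
\end{Remark}

\section{Proof of Theorem \ref{T1} -- the limit in the induction equation}\label{A}

\subsection{Preliminaries}

The first lemma allows us to work in an arbitrarily thin neighborhood of a boundary that is only Lipschitz.

\begin{Lemma}\label{LA1}
For each $f\in C(\Td\times R^d)$ there is a function $\omega_f$, with $\omega_f(h)\to0$ as $h\to0$, such that
\[
\Big|\int_{\Td}f(x,\Grad\zeta)\,w(\zeta)\dx-\int_\Gamma f(y,\vn(y))\D S\int_Rw\D z\Big|\le\omega_f(h)\int_R|w|\D z
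\]
for small $h$ and all $w\in L^1(R)$ vanishing outside $[-h,h]$.
\end{Lemma}

\begin{proof}
By a partition of unity we may work in a chart where $\Omega=\{x_d<g(x')\}$, with $g$ Lipschitz. The epigraph of $g$ is invariant under translation by a fixed open cone around the vector $e_d$, and the subgraph under translation by the opposite cone. Hence $\zeta(x+te_d)-\zeta(x)\ge c_0t$ for small $t>0$, with $c_0>0$. So $x\mapsto(x',\zeta(x))$ is bi--Lipschitz near $\Gamma$, with Jacobian $\partial_d\zeta\in[c_0,1]$. Let $x(y',z)$ be its inverse. The first integral equals $\int w(z)F(z)\D z$, where
\[
F(z)=\int\frac{f(x,\Grad\zeta(x))}{\partial_d\zeta(x)}\Big|_{x=x(y',z)}\D y' .
\]
For a.a.\ $z\ne0$, the function $\zeta$ is differentiable at $x(y',z)$ for a.a.\ $y'$. Let $z_j\to0$ be a sequence of such values. For a.a.\ $y'$, the function $g$ is differentiable at $y'$ and $\zeta$ is differentiable at every $x_j=x(y',z_j)$. Then $\Grad\zeta(x_j)=(x_j-p_j)/z_j$, where $p_j$ is the point of $\Gamma$ nearest to $x_j$.

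Both $x_j$ and $p_j$ lie within $c|z_j|$ of $y=(y',g(y'))$. After dilation about $y$ by $1/|z_j|$, the graph converges locally uniformly to its tangent plane. Therefore $\Grad\zeta(x_j)\to\vn(y)$. Since ${\rm d}S={\rm d}y'/n_d$, dominated convergence gives $F(z_j)\to\int_\Gamma f(y,\vn)\D S$. This integral is thus the essential limit of $F$ at $0$, which proves the lemma.
\end{proof}

\begin{Lemma}\label{LA2}
The following sets are dense in $W$.
\begin{itemize}
\item[(a)] For a transmission wall, $C^\infty(\Td)$ if $\ete<\infty$, and the smooth fields whose curl vanishes in a neighborhood of $\Ov\Omega_{\rm ext}$ if $\ete=\infty$.
\item[(b)] For PEC, $C^\infty(\Ov\Omega)$. For PMC, $C_c^\infty(\Omega)$.
\item[(c)] For a proper string, the span of the states $(\theta(0)\bfphi,\theta\bfphi_\tg)$ with $\bfphi\in C^\infty(\Td)$, $\theta\in C_c^\infty[0,\ell)$.
\end{itemize}
\end{Lemma}

\begin{proof}
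For (a) and (b) we use a standard device, cf.\ Ern and Guermond \cite{EG}. Gluing the directions $e_d$ of the charts above, we obtain a smooth field $\vc v$ with $\vc v\cdot\Grad\zeta\ge c_0$ near $\Gamma$. For small $h>0$, the diffeomorphism $Y_h={\rm id}+h\vc v$ maps $\Ov\Omega_{\rm ext}$ into $\Oe$, and $Y_{-h}$ maps $\Ov\Omega$ into $\Omega$. The pull--back $\bfphi_h=(\Grad Y_h)^t\,\bfphi\circ Y_h$ satisfies
\[
\Curl\bfphi_h=\det(\Grad Y_h)(\Grad Y_h)^{-1}(\Curl\bfphi)\circ Y_h .
\]
So $\bfphi_h\to\bfphi$ in $L^2$ and $\Curl\bfphi_h\to\Curl\bfphi$ in $L^3$. If $\bfphi$, or its curl, vanishes in $\Oe$, then $\bfphi_h$, or its curl, vanishes near $\Ov\Omega_{\rm ext}$. If $\bfphi$ is given in $\Omega$, then $\bfphi_{-h}$ is defined near $\Ov\Omega$. Mollification finishes the argument.

For (c), take a state with $\bfphi$ smooth and subtract $(\bfphi,\theta\bfphi_\tg)$, where $\theta(0)=1$. This leaves $(0,\vc g)$ with $\vc g(0)=0$. We truncate $\vc g$ by a cut--off function $\chi$ that is linear on $[\ell-2h,\ell-h]$ if $\ell<\infty$, and on $[1/h,2/h]$ if $\ell=\infty$. In the first case $\int|\chi'\vc g|^2\D r\le2\int_{\ell-2h}^\ell|\vc g'|^2\D r\to0$. In the second case $\int|\chi'\vc g|^2\D r\to0$ because $|\vc g(r)|^2=o(r)$. Hence $\chi\vc g\to\vc g$ in $\fS$.

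We may thus suppose $\vc g\in W_0^{1,2}(0,r_1;L^2_\tg(\Gamma))$ with $r_1<\ell$. Sums of terms $\theta\bfphi_\tg$ with $\theta\in C_c^\infty(0,r_1)$ are dense in this space, and its norm dominates that of $\fS$.
\end{proof}

Fix $\psi\in C^1_c[0,T)$. For a Lipschitz field $\bfphi$ and a set $A\subset\Td$, put
\[
I_\ep(A,\bfphi)=\int_0^T\!\!\int_A\big[-\psi'\mu_\ep\vHe\cdot\bfphi+\psi\,\vE_\ep\cdot\Curl\bfphi\big]\dx\dt-\psi(0)\int_A\mu_\ep\vH_{0,\ep}\cdot\bfphi\dx .
\]
By \eqref{P3} and mollification, $I_\ep(\Td,\bfphi)=0$. By \eqref{Z4} and (H4), for smooth $\bfphi$,
\begin{equation}\label{A1}
I_\ep(\Omega_\ep,\bfphi)\to I(\bfphi):=\int_0^T\!\!\int_\Omega\big[-\psi'\mu\vH\cdot\bfphi+\psi\,\vE\cdot\Curl\bfphi\big]\dx\dt-\psi(0)\int_\Omega\mu\vH_0\cdot\bfphi\dx .
\end{equation}
Since $\vH\times\vu\in L^2(0,T;L^{3/2})$, it suffices to prove \eqref{M3} for $\Phi=\psi(t)\Phi_0$, with $\Phi_0$ in the dense sets of Lemma \ref{LA2}. We do this case by case, and turn to the energy inequality at the end.

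If $\mue<\infty$, then $\mu_\ep$ is uniformly bounded. So $\mu_\ep\vHe\to\vB$ weakly-(*) in $L^\infty(0,T;L^2(\Td))$, and $\mu_\ep\vH_{0,\ep}\to\vB_0$ in $L^2(\Td)$. In $\Omega$ we have $\vB=\mu\vH$. In $\Oe$ we have $\vB=\vB_0=0$ if $\mue=0$. Moreover, since $|\Sigma_\ep\cap\Omega|\to0$ and $\vue$ is bounded in $L^2(0,T;L^6)$,
\begin{equation}\label{A2}
\|\mu_\ep\vHe\times\vue\|_{L^2(0,T;L^1(\Sigma_\ep))}\le c\,\|\vue\|_{L^2((0,T)\times\Sigma_\ep)}\to0 .
\end{equation}

\subsection{Transmission conditions}

Here $\eta_\ep$ has a uniform positive lower bound. Hence $\Curl\vHe\to\vJ$ weakly in $L^2((0,T)\times\Td)$, and $\vJ=0$ in $\Oe$ if $\ete=\infty$. We claim that $\vH$ has an extension in $L^2(0,T;V)$ with $\Curl\vH=\vJ$ and $\mu\vH=\vB$. If $\mue>0$, we take the weak limit of $\vHe$ on the torus.

If $\mue=0$, let $\vc K_\ep$ be the solenoidal field on $\Td$ with zero mean and $\Curl\vc K_\ep=\Curl\vHe$. Then $\vc K_\ep\to\vc K$ weakly in $L^2(0,T;W^{1,2}(\Td))$, and $\Curl\vc K=\vJ$. The difference $\vHe-\vc K_\ep$ is a gradient in the cube $(-L,L)^d$. It is therefore orthogonal to all solenoidal fields in $C_c^\infty(\Omega)$, and so is $\vH-\vc K$. By de Rham's theorem, $\vH-\vc K=\Grad\pi$ in $\Omega$ with $\pi\in L^2(0,T;W^{1,2}(\Omega))$. Extending $\pi$ to the torus by a bounded linear operator, we obtain the required extension $\vc K+\Grad\pi$.

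Now let $\ep\to0$ in $I_\ep(\Td,\bfphi)=0$, using \eqref{A1} and \eqref{A2}. If $\ete<\infty$, then $\eta_\ep\Curl\vHe\to\eta\vJ$ weakly in $L^2$. If $\ete=\infty$, the test fields of Lemma \ref{LA2}(a) have $\Curl\bfphi=0$ in $\Sigma_\ep$ for small $\ep$. In both cases we get \eqref{M3}. Clearly $\Div\vB=0$ in $\Td$.

\subsection{Perfect electric conductor}

Now $\int_{\Sigma_\ep}\eta_\ep\dx\to0$, so $\eta_\ep\Curl\vHe$ tends to zero in $L^2(0,T;L^1(\Sigma_\ep))$ by \eqref{Z3}. Together with \eqref{A1} and \eqref{A2}, this gives
\[
I(\bfphi)=\int_0^T\!\!\int_{\Oe}\psi'\,\vB\cdot\bfphi\dx\dt+\psi(0)\int_{\Oe}\vB_0\cdot\bfphi\dx\qquad\mbox{for all }\bfphi\in C^\infty(\Td).
\]
Fields supported in $\Oe$ show that $\vB(t)=\vB_0$ there. The right--hand side therefore vanishes for every $\bfphi$, and \eqref{M3} follows.

\subsection{Perfect magnetic conductor}

Both $\mu_\ep$ and $\eta_\ep$ have uniform positive lower bounds. So $\vHe$ is bounded in $L^2(0,T;H({\rm curl};\Td))$, and it tends to zero in $\Oe$. The extension of $\vH$ by zero thus has its curl in $L^2$, which means $\vH\in L^2(0,T;H_0({\rm curl};\Omega))$. For $\bfphi\in C_c^\infty(\Omega)$, the identity $I(\bfphi)=0$ follows from \eqref{A1}.

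\subsection{Impedance conditions}

Put $r_\ep=R_\ep(\zeta)$ in $\Sigma_\ep$ and $r_\ep=0$ in $\Omega_\ep$. This function is Lipschitz, and $\Grad r_\ep=\Grad\zeta/\bar\eta_\ep(\zeta)$ in $\Sigma_\ep$. For fixed $r_1<\infty$, the set $N_\ep=\{x\in\Sigma_\ep:r_\ep\le r_1\}$ is contained in $\{|\zeta|\le h_\ep\}$, where $h_\ep=\delta_\ep+r_1\ete^\ep\to0$.

Lemma \ref{LA1}, (H3) and \eqref{Z1} give, uniformly for bounded Borel functions $\theta$ supported in $[0,r_1]$,
\begin{equation}\label{A3}
\begin{aligned}
\int_{\Sigma_\ep}f(x,\Grad\zeta)\theta(r_\ep)\,\mu_\ep\dx&=\int_\Gamma f(y,\vn)\D S\int\theta\D M_\ep+o(1)\int|\theta|\D M_\ep,\\
\int_{\Sigma_\ep}f(x,\Grad\zeta)\theta(r_\ep)\,\frac{{\rm d}x}{\eta_\ep}&=\int_\Gamma f(y,\vn)\D S\int\theta\D r+o(1)\int|\theta|\D r .
\end{aligned}
\end{equation}
Combining this with \eqref{Z3} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{A4}
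\|\theta(r_\ep)\mu_\ep\vHe\|_{L^2(0,T;L^1(\Sigma_\ep))}\le c\|\theta\|_{L^2({\rm d}M_\ep)},\qquad
\|\theta(r_\ep)\Curl\vHe\|_{L^2(0,T;L^1(\Sigma_\ep))}\le c\|\theta\|_{L^2({\rm d}r)} .
\end{equation}
The constant $c$ does not depend on $r_1$ once $\ep$ is small. As $\mu_\ep\ge\mu_F$ and $\eta_\ep\le\eta_F$ in $\Sigma_\ep$, and $|N_\ep|\to0$, we also have
\begin{equation}\label{A5}
\|\vHe\|_{L^2(0,T;L^1(N_\ep))}+\|\eta_\ep\Curl\vHe\|_{L^2(0,T;L^1(N_\ep))}\to0 .
\end{equation}

\subsubsection{Limits in the skin}

Consider finite sums $\vc F$ of products $\vc f(t,x,\xi)\theta(r)$, with $\vc f$ continuous and $\theta\in C_c[0,\ell)$. Write $\vc F^\ep=\vc F(t,x,\Grad\zeta,r_\ep)$ in $\Sigma_\ep$, and $\vc F^0=\vc F(t,y,\vn(y),r)$ for $y\in\Gamma$. By \eqref{A3} and \eqref{Z2},
\begin{equation}\label{A6}
\int_0^T\!\!\int_{\Sigma_\ep}\mu_\ep|\vc F^\ep|^2\dx\dt\to\|\vc F^0\|^2_{L^2({\rm d}t\,{\rm d}S\,{\rm d}M)},\qquad
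\int_0^T\!\!\int_{\Sigma_\ep}\frac{|\vc F^\ep|^2}{\eta_\ep}\dx\dt\to\|\vc F^0\|^2_{L^2({\rm d}t\,{\rm d}S\,{\rm d}r)} .
\end{equation}
The functions $\vc F^0$ are dense in both spaces. By \eqref{Z3}, a diagonal argument and the Riesz representation theorem, there are $\vk^*\in L^2({\rm d}t\,{\rm d}S\,{\rm d}M)$ and $\vj\in L^2((0,T)\times\Gamma\times(0,\ell))$ such that, along a subsequence,
\begin{equation}\label{A7}
\begin{aligned}
\int_0^T\!\!\int_{\Sigma_\ep}\mu_\ep\vHe\cdot\vc F^\ep\dx\dt&\to\int_0^T\!\!\int_\Gamma\int_{[0,\ell)}\vk^*\cdot\vc F^0\D M\D S\dt,\\
\int_0^T\!\!\int_{\Sigma_\ep}\Curl\vHe\cdot\vc F^\ep\dx\dt&\to\int_0^T\!\!\int_\Gamma\int_0^\ell\vj\cdot\vc F^0\D r\D S\dt .
\end{aligned}
\end{equation}
By \eqref{A4}, the second limit persists if $\theta$ is replaced by bounded functions that converge in $L^2({\rm d}r)$ and are supported in a fixed compact subset of $[0,\ell)$.

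Let $\phi\ge0$ be a continuous function of $t$. Expanding $\phi\mu_\ep|\vHe-\vc F^\ep|^2\ge0$ and $\phi\eta_\ep|\Curl\vHe-\vc F^\ep/\eta_\ep|^2\ge0$, and using density, we get
\begin{equation}\label{A8}
\begin{aligned}
\int_0^T\phi\int_\Gamma\int_{[0,\ell)}|\vk^*|^2\D M\D S\dt&\le\liminf_{\ep\to0}\int_0^T\phi\int_{\Sigma_\ep}\mu_\ep|\vHe|^2\dx\dt,\\
\int_0^T\phi\int_\Gamma\int_0^\ell|\vj|^2\D r\D S\dt&\le\liminf_{\ep\to0}\int_0^T\phi\int_{\Sigma_\ep}\eta_\ep|\Curl\vHe|^2\dx\dt .
\end{aligned}
\end{equation}

Both limits are tangential. To see this, take $\theta\in C_c[0,\ell)$ supported in $[0,r_1]$, $r_1<\ell$, and set
\[
\Theta_\ep(x)=\int_{\max\{\zeta(x),-\delta_\ep\}}^\infty\theta(R_\ep(z))\D z .
\]
Then $|\Theta_\ep|\le ch_\ep$, $\Theta_\ep=0$ outside $\Omega_\ep\cup N_\ep$, and $\Grad\Theta_\ep=-1_{\Sigma_\ep}\theta(r_\ep)\Grad\zeta$. The fields $\mu_\ep\vHe$ and $\Curl\vHe$ are solenoidal and, by \eqref{A4}, bounded in $L^2(0,T;L^1(\Omega_\ep\cup N_\ep))$. We multiply them by $\psi\Grad(g\Theta_\ep)$, with $g\in C^\infty(\Td)$, and integrate. The terms containing $\Theta_\ep\Grad g$ tend to zero, and \eqref{A7} yields
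\begin{equation}\label{A9}
\vk^*\cdot\vn=0,\qquad \vj\cdot\vn=0 .
\end{equation}

\subsubsection{Matching the skin with the bulk}

Let $\theta_\ep$ be bounded and supported in $[0,r_1]$, and let $q_\ep(r)=\int_r^\infty\theta_\ep\D M_\ep$. Then $\Grad[q_\ep(r_\ep)]=-1_{\Sigma_\ep}\theta_\ep(r_\ep)\bar\mu_\ep(\zeta)\Grad\zeta$. Integrating by parts on the torus against $q_\ep(r_\ep)\vw$, $\vw\in C^\infty(\Td;R^3)$, we find
\begin{multline}\label{A10}
q_\ep(0)\int_{\Omega_\ep}\big(\Curl\vHe\cdot\vw-\vHe\cdot\Curl\vw\big)\dx+\int_{\Sigma_\ep}q_\ep(r_\ep)\,\Curl\vHe\cdot\vw\dx\\
+\int_{\Sigma_\ep}\theta_\ep(r_\ep)\bar\mu_\ep(\zeta)\,\vHe\cdot(\Grad\zeta\times\vw)\dx=\int_{\Sigma_\ep}q_\ep(r_\ep)\,\vHe\cdot\Curl\vw\dx .
\end{multline}
We multiply by $\psi$, integrate in time, and make two choices of $\theta_\ep$. For both of them $q_\ep$ is uniformly bounded, so the right--hand side tends to zero by \eqref{A5}.

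First let $\theta_\ep=\theta\in C_c[0,\ell)$. Then $q_\ep(0)\to\int\theta\D M$, and $q_\ep(r)\to\int_{(r,\ell)}\theta\D M$ for a.a.\ $r$. We use \eqref{A7}, Fubini's theorem and the identity $\vk^*\cdot(\vn\times\vw)=-(\vn\times\vk^*)\cdot\vw$. For a.a.\ $t$ this gives
\begin{equation}\label{A11}
\int_{[0,\ell)}\theta(r)\Big[\langle\vn\times\vH,\vw\rangle+\int_\Gamma\Big(\int_0^r\vj\D r'-\vn\times\vk^*(r)\Big)\cdot\vw\D S\Big]\D M(r)=0 .
\end{equation}

Next suppose $\ell<\infty$. Take $r_1>\ell$ and $\theta_\ep=1_{[0,r_1]}/M_\ep(r_1)$. Since $M_\ep(r_1)\to\infty$, the third term in \eqref{A10} tends to zero by \eqref{A4}. Further, $q_\ep(0)=1$, $0\le q_\ep\le1$, and $q_\ep\to1$ in $[0,\ell)$. Choose $r_0<\ell$, or $r_0=0$ if $\ell=0$. In the second term, the region $r_\ep\le r_0$ is handled by \eqref{A7}. The rest contributes at most $c(r_1-r_0)^{1/2}$, by \eqref{A4}. Letting $r_0,r_1\to\ell$, we conclude
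\begin{equation}\label{A12}
\langle\vn\times\vH,\vw\rangle=-\int_\Gamma\int_0^\ell\vj\cdot\vw\D r\D S\qquad\mbox{if }\ell<\infty .
\end{equation}

If $M\equiv\infty$, then $\ell=0$, and \eqref{A12} says that $\vn\times\vH=0$. Moreover $I(\bfphi)=0$ for $\bfphi\in C^\infty_c(\Omega)$ by \eqref{A1}. This settles the case $M\equiv\infty$.

If $M$ is proper, then $\ell<\infty$ or there is $\theta\in C_c[0,\ell)$ with $\int\theta\D M=1$. So \eqref{A12} or \eqref{A11}, together with \eqref{A9}, shows that $\vn\times\vH\in L^2(0,T;L^2_\tg(\Gamma))$. Define
\[
\vk(r)=\vH_\tg+\int_0^r\vj\times\vn\D r' .
\]
Then $\vn\times\vk(r)=\vn\times\vH+\int_0^r\vj\D r'$. Hence $\vk=\vk^*$ a.e.\ with respect to ${\rm d}t\,{\rm d}S\,{\rm d}M$, by \eqref{A11} and \eqref{A9}. If $\ell<\infty$, then $\vk(\ell-)=0$ by \eqref{A12}. Therefore
\begin{equation}\label{A13}
\sH=(\vH,\vk)\in L^2(0,T;V),\qquad \partial_r\vk=\vj\times\vn,\qquad |\partial_r\vk|=|\vj| .
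\end{equation}

\subsubsection{The induction equation}

Let $\ell>0$, $\theta\in C_c^\infty[0,\ell)$, $\bfphi\in C^\infty(\Td)$, and take $\bfphi_\ep=\theta(r_\ep)\bfphi$. In $\Omega_\ep$ we have $\bfphi_\ep=\theta(0)\bfphi$. In $\Sigma_\ep$,
\[
\Curl\bfphi_\ep=\theta(r_\ep)\Curl\bfphi+\frac{\theta'(r_\ep)}{\bar\eta_\ep(\zeta)}\Grad\zeta\times\bfphi,\qquad |\Curl\bfphi_\ep|\le\frac c{\eta_\ep}.
\]
We go through the terms of $I_\ep(\Sigma_\ep,\bfphi_\ep)$. By \eqref{Z3} and (H3), the convective term satisfies
\[
\int_0^T\!\!\int_{\Sigma_\ep}\frac{\mu_\ep}{\eta_\ep}|\vHe||\vue|\dx\dt\le c\,\sup_{\Sigma_\ep}\Big(\frac{\mu_\ep}{\eta_\ep^2\beta_\ep}\Big)^{1/2}\to0 .
\]
The initial term is at most $c\|\sqrt{\mu_\ep}\,\vH_{0,\ep}\|_{L^2(\Sigma_\ep)}$ by \eqref{A3}, and this tends to zero by (H4). The term $\theta(r_\ep)\eta_\ep\Curl\vHe\cdot\Curl\bfphi$ disappears by \eqref{A5}. The two remaining terms converge by \eqref{A7}, since $\eta_\ep/\bar\eta_\ep(\zeta)\to1$ uniformly. With \eqref{A1} we arrive at
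\begin{equation}\label{A14}
\theta(0)I(\bfphi)+\int_0^T\!\!\int_\Gamma\Big[-\psi'\int_{[0,\ell)}\theta\,\vk^*\cdot\bfphi\D M+\psi\int_0^\ell\theta'\,(\vj\times\vn)\cdot\bfphi\D r\Big]\D S\dt=0 .
\end{equation}
For a proper string, \eqref{A13} shows that this is \eqref{M3} with $\Phi=\psi\,(\theta(0)\bfphi,\theta\bfphi_\tg)$, and Lemma \ref{LA2}(c) applies.

If $M\equiv0$, then ${\rm d}M=0$ and $\ell=\infty$. Take $\theta(r)=\theta_0(r/N)$ with $\theta_0(0)=1$. The last integral in \eqref{A14} is $O(N^{-1/2})$. Hence $I(\bfphi)=0$ for all smooth $\bfphi$, which is the PEC problem.

\subsection{Energy inequality}

Put $e_0=\int_{\Oe}\mue|\vH_0|^2\dx$ if $0<\mue<\infty$ and $\ete=0$, and $e_0=0$ otherwise. By (H4), $\int_{\Td}\mu_\ep|\vH_{0,\ep}|^2\dx\to\fm(\sH_0,\sH_0)+e_0$. For continuous $\phi\ge0$ we have, in all four cases,
\begin{align*}
\int_0^T\phi\,\big[\fm(\sH,\sH)+e_0\big]\dt&\le\liminf_{\ep\to0}\int_0^T\phi\int_{\Td}\mu_\ep|\vHe|^2\dx\dt,\\
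\int_0^T\phi\,\fa(\sH,\sH)\dt&\le\liminf_{\ep\to0}\int_0^T\phi\int_{\Td}\eta_\ep|\Curl\vHe|^2\dx\dt .
\end{align*}
In $\Omega_\ep$, and in $\Oe$ for transmission walls, this is weak lower semicontinuity. The term $e_0$ comes from the identity $\vB=\vB_0$ in $\Oe$. For a proper string we use \eqref{A8} and \eqref{A13}.

Multiply \eqref{P4} by $\phi(\tau)$, integrate in $\tau$, and let $\ep\to0$. The mechanical energy is weakly lower semicontinuous. So is the viscous dissipation on compact subsets of $\Omega_F$, which we let exhaust $\Omega_F$. As $\vr=\vr_0$ in $\Omega_S$, the quantity $\int_{\Omega_S}P(\vr_0)\dx+\frac12e_0$ appears on both sides and cancels. This gives \eqref{M4} and completes the proof of Theorem \ref{T1}.

\section{Proof of the remaining results}\label{B}

\subsection{Elimination of the skin -- proof of Proposition \ref{PM}}

The trace $\vH_\tg=\vk(0)$ is square integrable by the definition of $V$. Fix $\bfphi$, and put $w(t,r)=\int_\Gamma\vk\cdot\bfphi\D S$, $g(t)=w(t,0)$, and
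\[
G(\tau)=\int_\Omega\mu\big(\vH_0-\vH(\tau)\big)\cdot\bfphi\dx-\int_0^\tau\!\!\int_\Omega\vE\cdot\Curl\bfphi\dx\dt .
\]
Let $\theta_s$ be the minimizer in \eqref{M1}. Its Euler--Lagrange equation reads
\[
\int_0^\ell\theta_s'v'\D r+s\int_{[0,\ell)}\theta_sv\D M=\Psi(s)v(0)\qquad\mbox{for all }v\in\fS(R).
\]
For $s\ge1$ we have $\|\theta_s'\|^2_{L^2}\le\Psi(s)\le s\Psi(1)$. Testing \eqref{M3} by $(\bfphi,\theta_s\bfphi_\tg)\in W$, we get
\[
G(\tau)=\int_{[0,\ell)}w(\tau)\theta_s\D M+\int_0^\tau\!\!\int_0^\ell\partial_rw\,\theta_s'\D r\dt\qquad\mbox{for a.a. }\tau .
\]
Write $\hat f(s)=\int_0^Te^{-st}f(t)\dt$. Integration by parts in time and the choice $v=\hat w(s)$ yield
\[
\hat G(s)=\frac{\Psi(s)}s\,\hat g(s)-\frac{e^{-sT}}s\int_0^T\!\!\int_0^\ell\partial_rw\,\theta_s'\D r\dt=\frac{\Psi(s)}s\,\hat g(s)+O(e^{-sT}),\qquad s\ge1 .
\]
Extend $g$ by zero for $t>T$. By \eqref{M2}, the Laplace transform of $bg+\kappa*g$ on $(0,\infty)$ is $\Psi(s)\hat g(s)/s$, and the interval $(T,\infty)$ contributes $O(e^{-sT})$ to it.

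Consequently $f=G-bg-\kappa*g\in L^1(0,T)$ satisfies $\hat f(s)=O(e^{-sT})$, and so does its primitive $f_1(t)=\int_0^tf$. By the theorem on bounded moments \cite[Chapter VI, Section 5]{Yo}, a function $F\in C[0,T]$ vanishes if $\int_0^Te^{nt}F(t)\dt$ is bounded for $n=1,2,\dots$ Applying this to $F(t)=f_1(T-t)$, we obtain $f=0$, which is \eqref{M5}.

\subsection{Construction of the walls -- proof of Theorem \ref{T2}}

We keep $\nu_\ep=\nu_F$ and $\lambda_\ep=\lambda_F$. Near $\partial\Oi$ we interpolate $\mu_\ep,\eta_\ep$ smoothly in a shrinking layer. For a transmission wall we do the same near $\Gamma$, with any positive $\mue^\ep\to\mue$ and $\ete^\ep\to\ete$. If $\mue=0$, we take $\delta_\ep$ so small that $\int_{\Sigma_\ep}|\vB_0|^2\dx=o(\mue^\ep)$.

Now let a string $M$ be given. Choose $n_\ep\to\infty$ and continuous functions $w_\ep>0$ on $[0,n_\ep]$ such that $\int_0^rw_\ep\to M(r)$ at all continuity points $r>0$. For instance, extend $\min\{M,n_\ep\}$ by zero to $r<0$, mollify it with a kernel supported in $[0,1/n_\ep]$, differentiate, and add $1/n_\ep$. Choose $\ete^\ep\le\eta_F$ so small that $\delta_\ep:=n_\ep\ete^\ep\to0$ and $w_\ep/\ete^\ep\ge\mu_F$. On $[-\delta_\ep,0]$ set
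\[
\bar\eta_\ep=\ete^\ep,\qquad \bar\mu_\ep(z)=\frac1{\ete^\ep}\,w_\ep\Big(\frac{z+\delta_\ep}{\ete^\ep}\Big),\qquad\mbox{and put}\quad \mue^\ep=\frac1\ep+\max_{[-\delta_\ep,0]}\bar\mu_\ep .
\]
Then $M_\ep(r)=\int_0^rw_\ep$ for $r\le n_\ep$, so \eqref{Z2} holds.

We modify the profiles on two intervals of length $\sigma_\ep$ at the ends of the layer, keeping the bounds in (H3). This is done so that they become continuous, equal to the fluid values near $-\delta_\ep$, and equal to the exterior values near $0$. If $\sigma_\ep(\mue^\ep+1/\ete^\ep)\to0$, both integrals in \eqref{Z1} change by $o(1)$ uniformly in $z$. By monotonicity \eqref{Z2} is preserved. Mollifying $\bar\mu_\ep(\zeta)$ and $\bar\eta_\ep(\zeta)$ on a small enough scale, we obtain smooth coefficients that comply with (H2) and with the first two conditions in (H3).

For either kind of wall, let $\beta_\ep\ge0$ be smooth, supported in a shrinking neighborhood of $\Ov\Omega_S$, and at least $\ep^{-1}\big(1+\mue^\ep/(\ete^\ep)^2\big)$ in $\Sigma_\ep\cup\Oi$. Then (H1) holds, and so does the last condition in (H3) when it is required.

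Extend $\vr_0,\vm_0$ by zero, and put $\vH_{0,\ep}=\vB_0/\mu_\ep$. Then $\sqrt{\mu_\ep}\,\vH_{0,\ep}=\vB_0/\sqrt{\mu_\ep}$ converges as required in (H4). This follows by dominated convergence and, if $\mue=0$, from the choice of $\delta_\ep$. The existence statement follows from Section \ref{Pex} and Theorem \ref{T1}.

\subsection{Relative energy -- proof of Theorem \ref{T3}}

We follow the method of Feireisl, Jin and Novotn\'y \cite{FJN}; see \cite{FGKS} for an MHD version with local boundary conditions. In $\Omega_F$ write $\vB=\mu_F\vH$ and $\vJ=\Curl\vH$, and similarly for the strong solution. Set
\begin{align*}
\mathcal E&=\int_{\Omega_F}\Big[\frac12\vr|\vu-\tu|^2+P(\vr)-P'(\tr)(\vr-\tr)-P(\tr)\Big]\dx+\frac12\fm(\sH-\tH,\sH-\tH),\\
\mathcal D&=\int_{\Omega_F}\mathbb S(\Grad(\vu-\tu)):\Grad(\vu-\tu)\dx+\fa(\sH-\tH,\sH-\tH).
\end{align*}
Then $\mathcal E\in L^\infty(0,T)$, and $\mathcal D$ controls $\|\vu-\tu\|^2_{W^{1,2}(\Omega_F)}+\|\vJ-\tilde\vJ\|^2_{L^2(\Omega_F)}$.

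After mollification in time, $\tH$ is admissible in \eqref{M3}. We also take $\Phi=\sH(t)$ and $\Phi=\tH(t)$ in \eqref{M6}. For a.a.\ $\tau$ this gives
\begin{equation}\label{B1}
\begin{aligned}
\big[\fm(\sH,\tH)\big]_0^\tau&=-\int_0^\tau\Big[2\fa(\sH,\tH)+\int_{\Omega_F}\big(\vu\cdot(\tilde\vJ\times\vB)+\tu\cdot(\vJ\times\tilde\vB)\big)\dx\Big]\dt,\\
\Big[\frac12\fm(\tH,\tH)\Big]_0^\tau&=-\int_0^\tau\Big[\fa(\tH,\tH)+\int_{\Omega_F}\tu\cdot(\tilde\vJ\times\tilde\vB)\dx\Big]\dt .
\end{aligned}
\end{equation}

The velocity $\tu$ is admissible in the momentum equation. Indeed, with $\chi_h$ from \eqref{Z5}, the gradients $\Grad(\chi_h\tu)$ are uniformly bounded and converge a.e. We test the momentum equation by $\tu$, and the equation of continuity by $\frac12|\tu|^2-P'(\tr)$. The strong solution satisfies
\[
\tr\,\vc A=\Div\mathbb S(\Grad\tu)+\tilde\vJ\times\tilde\vB,\qquad \vc A:=\partial_t\tu+\tu\cdot\Grad\tu+\Grad P'(\tr)\in L^\infty .
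\]
This identity may be tested by $\tu-\vu$, because $\tilde\vJ\times\tilde\vB\in L^2(0,T;L^{6/5})$. Moreover $\partial_tP'(\tr)+\tu\cdot\Grad P'(\tr)=-p'(\tr)\Div\tu$. Combining these relations with \eqref{M4} and \eqref{B1}, we obtain
\begin{equation}\label{B2}
\mathcal E(\tau)+\int_0^\tau\mathcal D\dt\le\int_0^\tau(\mathcal R_1+\mathcal R_2)\dt,
\end{equation}
where
\begin{align*}
\mathcal R_1&=-\int_{\Omega_F}\Big[\vr(\vu-\tu)\otimes(\vu-\tu):\Grad\tu+\big(p(\vr)-p'(\tr)(\vr-\tr)-p(\tr)\big)\Div\tu\Big]\dx\\
&\qquad+\int_{\Omega_F}(\vr-\tr)\,\vc A\cdot(\tu-\vu)\dx,\\
\mathcal R_2&=\int_{\Omega_F}\Big[(\vu-\tu)\cdot\big(\tilde\vJ\times(\vB-\tilde\vB)\big)-\tu\cdot\big((\vJ-\tilde\vJ)\times(\vB-\tilde\vB)\big)\Big]\dx .
\end{align*}
The wall enters only through $\mathcal E$ and $\mathcal D$.

The first integral in $\mathcal R_1$ is bounded by $c\,\mathcal E$. We split the second according to whether $\vr\le2\max\tr$. Where this holds, $|\vr-\tr|^2$ is dominated by the integrand of $\mathcal E$, and the contribution is at most $c\,\mathcal E^{1/2}\mathcal D^{1/2}$. Elsewhere $|\vr-\tr||\vu-\tu|\le\vr+\vr|\vu-\tu|^2$, and the contribution is at most $c\,\mathcal E$. Finally, by H\"older's and Sobolev's inequalities,
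\[
|\mathcal R_2|\le c\big(1+\|\tilde\vJ\|_{L^3}\big)\mathcal E^{1/2}\mathcal D^{1/2}.
\]
Thus \eqref{B2} implies
\[
\mathcal E(\tau)+\frac12\int_0^\tau\mathcal D\dt\le c\int_0^\tau\big(1+\|\tilde\vJ\|_{L^3}^2\big)\mathcal E\dt,
\]
and Gronwall's lemma gives $\mathcal E=\mathcal D=0$. All subsequences in Theorem \ref{T1} then have the same limit, which proves the last assertion of Theorem \ref{T3}.

\end{document}
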